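# Necessary and sufficient no-go condition for stochastic pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the energy wells of a molecular system at fixed barriers produces no net current. This no-pumping theorem and its extensions give sufficient conditions. We obtain a condition that is also necessary, by determining the linear span of all currents that periodic protocols can produce from a given set of transition rates. Fixed barriers turn out to be necessary when the wells are freely controlled, or when feedback is allowed. Otherwise there is a further no-go class, in which wells and barriers both move. We then decide which interactions between particles preserve the theorem. On lattices of dimension at least two, a finite-range interaction preserves it exactly when the branching fractions are independent of the other particles, which proves a suggestion of Rahav in that setting. The suggestion fails on rings, where we find all exceptions. Exclusion always permits pumping, and so does every smooth interaction between Brownian particles in two or more dimensions.

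## I. Introduction

Synthetic molecular machines are often operated by cycling an external stimulus, which changes the binding energies of some stations and the barriers between them. Not every such cycle moves anything. In the catenane experiment of Leigh et al. [1], changing the binding energies gave no directed rotation to a single small ring on a circular track, but it did rotate two rings that blocked each other. One would like to know in advance which controls, and which interactions, can produce a current.

Rahav, Horowitz and Jarzynski [2] showed that a Markov jump process with rates

$$w_t(x,y)=A(x,y)\,e^{G_t(x)},\qquad A(x,y)=A(y,x),$$

has zero time-averaged currents for every periodic motion of the wells $G_t$. Chernyak and Sinitsyn [3] confined the currents to a subspace when only some barriers are fixed, and diffusions were treated in Refs. [3,4]. Maes, Netočný and Thomas [5] traced the result to a time-independent embedded Markov chain. They extended it to semi-Markov processes and showed that the same protocols merely rescale a pre-existing steady current. Other proofs appear in Refs. [6,7], and Martirosyan [8] found a no-pumping mechanism for time-symmetric fields.

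For several particles, the theorem survives zero-range interactions [9,10] and fails for exclusion on a ring [1,11]. Rahav [12] proved that it survives whenever the branching fractions of a jumping particle do not depend on the other particles. From a numerical example he suggested that it fails, at least typically, when they do. All these no-go conditions are sufficient ones, as Ref. [10] points out.

The aim here is to supply the converse. Section III gives a necessary and sufficient condition for any set of rates on a finite network, and Section IV does the same with memory and feedback. We then answer Rahav's question for lattice gases (Section V) and for interacting Brownian particles (Section VI). Section VII gives a converse to the rescaling of steady currents.

Our condition says that the current is a total time derivative. That vanishing on all periodic orbits forces such a form is the theme of Livšic's theorem [13], and related potentials occur in Markov decision theory [14]. The space of reachable distributions that we use comes from bilinear control theory [15].

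## II. Set-up

The states $x,y,\dots$ are the vertices of a finite connected graph $\mathcal X$. A control $\alpha$ selects rates $w_\alpha(x,y)$, which are positive exactly on the edges. The set of available controls is arbitrary, and one of them is called $0$.

A *flow* is an antisymmetric function on the oriented edges. We write

$$\operatorname{div}j(x)=\sum_y j(x,y),\qquad \nabla\Phi(x,y)=\Phi(y)-\Phi(x),\qquad \langle\omega,j\rangle=\tfrac12\sum_{x,y}\omega(x,y)j(x,y),$$

so that $\langle\nabla\Phi,j\rangle=-\sum_x\Phi(x)\operatorname{div}j(x)$. A *circulation* is a flow with zero divergence. Circulations are orthogonal to gradients. In particular, for positive symmetric $A$, a circulation of the form $A\nabla u$ is zero.

A distribution $\rho$ carries the current

$$j_\alpha\rho\,(x,y)=\rho(x)w_\alpha(x,y)-\rho(y)w_\alpha(y,x),$$

and evolves by $\dot\rho=M_\alpha\rho$, with $M_\alpha=-\operatorname{div}j_\alpha$. The stationary distribution is $\pi_\alpha$. We abbreviate $\rho(v)=\sum_x\rho(x)v(x)$.

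A *protocol* is a periodic step function $\alpha(t)$, say of period $T$. Every initial distribution converges to a unique periodic solution $\rho_t$, whose time-averaged current

$$J=\frac1T\int_0^T j_{\alpha(t)}\rho_t\,dt$$

is a circulation. Let $\mathcal P$ be the linear span of these currents over all protocols. The family of rates *does not pump* if $\mathcal P=\{0\}$.

Constant protocols show that such a family must satisfy detailed balance for each $\alpha$. In that case

$$j_\alpha\rho=-A_\alpha\nabla(\rho/\pi_\alpha),\qquad A_\alpha(x,y)=\pi_\alpha(x)w_\alpha(x,y)=A_\alpha(y,x). \tag{1}$$

Up to a common constant, the wells are $-\ln\pi_\alpha$ and the barriers are $-\ln A_\alpha$. The condition of Ref. [5], that the embedded chain be independent of $\alpha$, says that $A_\alpha/A_0$ is the same on all edges.

## III. No-pumping theorem

Two points should be made first. A single protocol can have $J=0$ by accident or by a symmetry in time. Like Refs. [2,5], we ask instead when $J=0$ for *every* protocol built from the available controls.

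Secondly, the controls need not be able to excite every distribution. Let $S\subset\mathbb R^{\mathcal X}$ be the smallest linear space that contains $\pi_0$ and is invariant under all $M_\alpha$. Equivalently, $S$ is spanned by the reachable distributions

$$e^{t_kM_{\alpha_k}}\cdots e^{t_1M_{\alpha_1}}\pi_0,\qquad k\ge0,\quad t_i>0. \tag{2}$$

Being closed, $S$ contains every $\pi_\alpha$ and every periodic solution. Let $\mathcal I=\sum_\alpha j_\alpha S$ be the span of the instantaneous currents. For a finite family, both spaces are found by finitely many steps of linear algebra.

**Theorem 1.** *For a given flow $\omega$, one has $\langle\omega,J\rangle=0$ for every protocol if and only if there is a function $\Phi$ such that the drifts*

$$v_\alpha(x)=\sum_y w_\alpha(x,y)\,[\omega(x,y)+\Phi(y)-\Phi(x)] \tag{3}$$

*satisfy $\rho(v_\alpha)=0$ for all $\alpha$ and all $\rho\in S$. Moreover,*

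$$\mathcal P=\mathcal I\cap\ker\operatorname{div},\qquad \dim\mathcal P=\dim\mathcal I-\dim S+1. \tag{4}$$

The proof uses the identity $\langle\omega+\nabla\Phi,j_\alpha\rho\rangle=\rho(v_\alpha)$. Since $J$ is a circulation, it gives, for any $\Phi$,

$$T\langle\omega,J\rangle=\int_0^T\rho_t(v_{\alpha(t)})\,dt. \tag{5}$$

This proves sufficiency, and it does so for piecewise continuous protocols as well.

Conversely, suppose that $\langle\omega,J\rangle$ always vanishes. The constant protocol $0$ gives $\langle\omega,j_0\pi_0\rangle=0$. That is the solvability condition of the Poisson equation $v_0\equiv0$, and we take $\Phi$ to be its solution.

Now apply $\alpha_1,\dots,\alpha_k$ for times $t_1,\dots,t_k$, and complete the period by applying $0$ for a time $\tau$. The last stage contributes nothing to (5). As $\tau\to\infty$, the periodic solution at the start of the period tends to $\pi_0$. Hence the evolution started from $\pi_0$ satisfies

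$$\int_0^{t_1+\dots+t_k}\rho_t(v_{\alpha(t)})\,dt=0.$$

Differentiate in $t_k$ and let $t_k\to0$. We find that $v_{\alpha_k}$ has mean zero in every distribution (2) with $k-1$ factors. Since $k$ and the controls are arbitrary, $\rho(v_\alpha)=0$ on $S$.

For (4), clearly $\mathcal P\subset\mathcal I\cap\ker\operatorname{div}$. If $\omega\perp\mathcal P$, we have just found $\Phi$ with $\omega+\nabla\Phi\perp\mathcal I$, so $\omega$ is orthogonal to every circulation in $\mathcal I$. This gives equality. Finally, $\operatorname{div}$ maps $\mathcal I$ into the zero-sum vectors of $S$, and it maps onto them because $M_0$ is invertible there. This gives the dimension and completes the proof.

Formula (4) identifies exactly the space that Ref. [3] bounds from above, and it allows arbitrary constraints among the controls.

We now specialize to detailed balance. Each $j_\alpha S$ then has dimension $\dim S-1$, so by (4)

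$$\text{the family does not pump}\iff j_\alpha S=j_0S\ \text{ for all }\alpha. \tag{6}$$

A *block* is a maximal set of edges any two of which lie on a common simple cycle; a bridge is a block by itself. An edge is *active* if some flow in $\mathcal I$ is nonzero on it.

**Theorem 2.** *Let all $w_\alpha$ satisfy detailed balance.*

*(a) If $S=\mathbb R^{\mathcal X}$, the family does not pump if and only if each $A_\alpha/A_0$ is constant on every block.*

*(b) Let $\phi\neq0$ be a relaxation mode, $\sum_yw_0(x,y)\nabla\phi(x,y)=-\gamma\phi(x)$ with $\gamma>0$. Suppose that, for constants $s_\alpha$ and $\kappa_\alpha$,*

$$\pi_\alpha=\pi_0h_\alpha,\qquad h_\alpha=1+s_\alpha\phi,\qquad A_\alpha(x,y)=\kappa_\alpha A_0(x,y)h_\alpha(x)h_\alpha(y), \tag{7}$$

*the last relation being required only where $\phi(x)\ne\phi(y)$. Then the family does not pump. Every non-pumping family with $\dim S=2$ is of this form.*

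*(c) On a complete graph there are exactly three no-go classes: $\pi_\alpha$ is independent of $\alpha$; or (7) holds; or each $A_\alpha/A_0$ is constant on the set of active edges.*

For (a), put $\theta=A_0/A_\alpha$. By (1), condition (6) says that $\theta\nabla u$ is a gradient for every $u$. Take for $u$ the indicator of a vertex $x$, and sum around a simple cycle through $x$. Then $\theta$ agrees on the two edges of the cycle at $x$. So $\theta$ is constant on simple cycles, hence on blocks. Conversely, for such a $\theta$ the flow $\theta\nabla u$ sums to zero around every simple cycle.

For (b), the first two relations in (7) give

$$j_\alpha[\pi_0(1+m\phi)]\,(x,y)=(s_\alpha-m)\,\frac{A_\alpha(x,y)}{h_\alpha(x)h_\alpha(y)}\,\nabla\phi(x,y). \tag{8}$$

With the third relation this is a multiple of $A_0\nabla\phi$, whose divergence is $-\gamma\pi_0\phi$. So the span of $\pi_0$ and $\pi_0\phi$ is invariant, and $\mathcal I$ contains no nonzero circulation.

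Conversely, let $\dim S=2$, and let $\pi_0\phi$ span the zero-sum vectors of $S$. Invariance under $M_0$ makes $\phi$ a relaxation mode, and $\pi_\alpha\in S$ gives the first two relations. The third follows from (6) and (8).

For (c), the first two classes do not pump. In the third, $\mathcal I$ consists of flows $A_0\nabla u$, because $\nabla(\rho/\pi_\alpha)$ vanishes on inactive edges for $\rho\in S$. So it does not pump either.

It remains to consider a non-pumping family with $r=\dim S-1\ge2$. Collect a basis of $\mathcal I$ into an $\mathbb R^r$-valued flow. By (6), this flow equals $A_\alpha\nabla X_\alpha$ for each $\alpha$, with $X_\alpha:\mathcal X\to\mathbb R^r$. Thus $\nabla X_\alpha=\theta\nabla X_0$. The points $X_0(x)$ are not collinear, and the active edges are those joining distinct points.

The three sides of a nondegenerate triangle obey only one linear relation, so $\theta$ is the same on all three. Two active edges with a common vertex either belong to such a triangle, or are collinear. In the second case a point off their line links them by two such triangles. The active edges form a connected graph, so $\theta$ is constant on them. This completes the proof.

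The hypothesis of (a) holds whenever the wells can be set independently. It also holds when $M_0$ has simple spectrum and a single $\pi_\alpha$ overlaps all its eigenvectors. In these situations the condition of Ref. [5], imposed block by block, cannot be weakened.

Class (7) exists on every network. Its rates can be taken as $w_\alpha(x,y)=w_0(x,y)[1+s_\alpha\phi(y)]$, so wells and barriers both move, with arbitrary time dependence. A three-state example with $w_0(x,y)=\pi_0(y)$ and a particular protocol appears in Ref. [8].

## IV. Non-Markov generalization

Now let the control $\alpha_t$ be any predictable process, so that it may depend on time, on the whole past trajectory and on additional noise. The jump $x\to y$ has intensity $w_{\alpha_t}(x,y)$, and we assume that the rates are bounded. This includes feedback. It also includes the semi-Markov processes of Ref. [5] with bounded escape rates, where $\alpha_t$ depends on the time of the last jump. Let $Q_T$ be the sum of $\omega(x,y)$ over all jumps up to time $T$.

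**Theorem 3.** *One has $Q_T/T\to0$ almost surely for every such control if and only if some $\Phi$ makes all the drifts (3) vanish identically. This holds for every $\omega$ if and only if the rates satisfy detailed balance and each $A_\alpha/A_0$ is constant on every block.*

If the drifts vanish, then $Q_T+\Phi(x_T)$ is a martingale whose predictable quadratic variation is at most a constant times $T$. The strong law for martingales gives $Q_T/T\to0$.

For necessity, choose $\Phi$ with $v_0\equiv0$ as before. Use the control $\alpha$ while the system is in a given state $x$, and $0$ otherwise. This defines an irreducible Markov process, with a positive stationary distribution $\rho$, and $Q_T/T\to\rho(x)v_\alpha(x)$. Hence $v_\alpha(x)=0$.

Such a $\Phi$ exists for every $\omega$ exactly when $\sum_\alpha j_\alpha\mathbb R^{\mathcal X}$ contains no nonzero circulation. That forces detailed balance, and it is then condition (6) with $\mathbb R^{\mathcal X}$ in place of $S$. The proof of Theorem 2(a) finishes the argument.

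Thus fixed barriers are the only no-go condition that withstands arbitrary memory. Moreover, when $S=\mathbb R^{\mathcal X}$, a current that no periodic protocol can pump cannot be pumped by feedback either.

## V. Interacting particles

Consider $N\ge2$ identical particles on a finite connected graph $\Gamma$ of sites. When one of them jumps, let $\zeta$ be the configuration of the $N-1$ spectators. Write $\zeta^x$ for $\zeta$ with a particle added at $x$. The rates are

$$w_G(\zeta^x,\zeta^y)=e^{G(x)}\,\frac{a_\zeta(x,y)}{\mu(\zeta^x)},\qquad a_\zeta(x,y)=a_\zeta(y,x). \tag{9}$$

At $G=0$ this is the general hopping dynamics in detailed balance with a positive weight $\mu$. The interaction enters the energy through $\mu$ and the barriers through $a_\zeta$. Only the site energies $G$ are controlled, and they range over an arbitrarily small neighborhood of zero. The branching fractions are

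$$p_\zeta(x,y)=a_\zeta(x,y)\Big/\sum_z a_\zeta(x,z).$$

Unless exclusion is specified, $a_\zeta>0$ on all edges of $\Gamma$. With exclusion, each site holds at most one particle, and $a_\zeta>0$ exactly on the edges with both ends empty in $\zeta$.

We observe the particle current $J(x,y)=\sum_\zeta J(\zeta^x,\zeta^y)$. In this section, no pumping means that it vanishes on every edge of $\Gamma$ for every protocol.

**Theorem 4.** *For a flow $\omega$ on $\Gamma$, one has $\langle\omega,J\rangle=0$ for every protocol if and only if there is a function $\Phi$ of the $N$-particle configuration such that*

$$\sum_y a_\zeta(x,y)\,[\omega(x,y)+\Phi(\zeta^y)-\Phi(\zeta^x)]=0 \tag{10}$$

*for all allowed $\zeta^x$.*

Indeed, the equilibria are $\pi_G(\eta)\propto\mu(\eta)e^{-\sum_x\eta(x)G(x)}$, where $\eta(x)$ are the occupation numbers. Distinct exponentials are linearly independent on any open set, so $S$ is the whole space. Theorem 1 then requires $v_G\equiv0$. Up to the factor $1/\mu(\eta)$, the drift $v_G(\eta)$ is the sum over occupied sites $x$ of $e^{G(x)}$ times the left side of (10). The factors $e^{G(x)}$ vary independently, which proves the claim.

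The weight $\mu$ has dropped out. If $p_\zeta$ is independent of $\zeta$, then $a_\zeta=\kappa_\zeta A$, and (10) is solved by a sum of one-particle functions. That is Rahav's theorem [12]. Its converse depends on the geometry.

**Theorem 5.**

*(a) Let $\Gamma=(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$. Suppose that $p_\zeta(x,\cdot)$ depends only on the spectators within maximum-norm distance $R$ of $x$, and that $L\ge4R+9$. Then there is no pumping if and only if $p_\zeta$ is independent of $\zeta$.*

*(b) With exclusion and $2\le N\le|\Gamma|-1$, a current can be pumped through every edge that lies on a cycle, for any $\Gamma$, $\mu$ and $a_\zeta$.*

*(c) On a ring there is no pumping if and only if, for some function $\Phi$ and constants $\kappa_\zeta>0$,*

$$a_\zeta(x,x+1)=\frac{\kappa_\zeta}{1+\Phi(\zeta^{x+1})-\Phi(\zeta^x)}. \tag{11}$$

*This includes interactions of range one whose branching fractions depend on $\zeta$.*

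*(d) Without a restriction on the range, every graph with a cycle carries a non-pumping interaction whose branching fractions depend on $\zeta$.*

We prove necessity in (a) in three steps.

*Step 1: an exchange identity.* For an edge $f=(x,x')$, let $i^f_\zeta$ be the unit electrical flow from $x$ to $x'$ with conductances $a_\zeta$. That is, its divergence is $1_x-1_{x'}$, and $i^f_\zeta/a_\zeta$ is a gradient. Equation (10) says that $a_\zeta[\omega+\nabla\Phi(\zeta^{\,\cdot})]$ is a circulation. Pairing it with this gradient gives

$$\langle\omega,i^f_\zeta\rangle=\Phi(\zeta^x)-\Phi(\zeta^{x'}).$$

Let $\xi$ be a configuration of $N-2$ particles and $g=(y,y')$ a second edge. Then

$$\langle\omega,\,i^f_{\xi^{y'}}-i^f_{\xi^y}\rangle=\Phi(\xi^{xy'})+\Phi(\xi^{x'y})-\Phi(\xi^{xy})-\Phi(\xi^{x'y'}).$$

The right side is symmetric in $f$ and $g$. As $\omega$ is arbitrary,

$$c:=i^f_{\xi^{y'}}-i^f_{\xi^y}=i^g_{\xi^{x'}}-i^g_{\xi^x}. \tag{12}$$

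The flow $c$ is a circulation.

*Step 2: $c=0$ for distant edges.* Let $B_x$ and $B_y$ be the boxes of radius $R+1$ about $x$ and $y$. Let $K$ be the box of radius $2R+3$ about $y$, and suppose $x\notin K$. Then no plaquette meets both $B_x$ and $B_y$.

The complements of $B_x$, of $B_y$, of $K$ and of $B_x\cup B_y$ are connected. To see this for the union, choose a coordinate that separates the two boxes. Each layer on which this coordinate is constant meets at most one box. Within such a layer one can reach a fixed transverse layer that misses both.

Two networks with the same branching fractions on a connected set of sites have proportional conductances on all edges touching that set. Also, rescaling $a_\zeta$ does not affect the electrical flows. By the range assumption we may therefore normalize the four networks in (12) so that:

- all four agree on the edges lying inside neither box;
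- $a_{\xi^y}=a_{\xi^{y'}}$ on the edges not inside $B_y$;
- $a_{\xi^x}=a_{\xi^{x'}}$ on the edges not inside $B_x$.

Define $\bar a=a_{\xi^x}$ inside $B_y$ and $\bar a=a_{\xi^y}$ elsewhere. The first expression in (12) shows that $c/\bar a$ agrees with a gradient on the edges not inside $B_y$. The second shows the same for $B_x$.

Hence $c/\bar a$ sums to zero around every plaquette. Since $d\ge2$, each direction has a straight winding loop that avoids $B_y$, and the sum vanishes along it too. These loops and the plaquettes generate all cycles. So $c/\bar a$ is a gradient, and the circulation $c$ is zero.

*Step 3: recovering the conductances.* Put $a=a_{\xi^y}$ and $a'=a_{\xi^{y'}}$, normalized to agree on the edges not inside $B_y$. Call $u$ *admissible* if $\operatorname{div}(a\nabla u)=0$ on $K$.

The source of an admissible $u$ is a linear combination of dipoles on edges outside $K$. By Step 2, $a\nabla u=a'\nabla u'$ for some $u'$. The difference $\psi_u=u'-u$ is constant outside $B_y$, and we take that constant to be zero. Thus

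$$\nabla\psi_u=\theta\,\nabla u,\qquad \theta=a/a'-1. \tag{13}$$

For any $z\in B_y$ and any lattice direction $\mathbf e_k$, there is an admissible $u$ equal to $0$ on the layer through $z$ perpendicular to $\mathbf e_k$, and to $1$ on the next layer. Indeed, the equation at a site $q\in K$ can be solved for $u(q+\mathbf e_k)$ or for $u(q-\mathbf e_k)$. One proceeds outward from the two layers and sets the remaining values to zero. The bound on $L$ prevents the two fronts from meeting. This continuation is borrowed from the discrete inverse conductivity problem [16].

Suppose that some $\psi_u$ is nonzero. Among the sites where some $\psi_u$ is nonzero, take a site $z$ with the largest sum of the first two coordinates, measured from $y$. Every $\psi_u$ vanishes at $z+\mathbf e_1$ and $z+\mathbf e_2$. So for every admissible $u$,

$$-\psi_u(z)=(\theta\nabla u)(z,z+\mathbf e_1)=(\theta\nabla u)(z,z+\mathbf e_2).$$

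The function just constructed, with $k=1$, shows that $\theta(z,z+\mathbf e_1)=0$. Then $\psi_u(z)=0$ for all $u$, a contradiction.

Hence $\theta\nabla u=0$ for all admissible $u$, and the same construction gives $\theta=0$ on every edge inside $B_y$. Moving one spectator by one step therefore leaves all branching fractions unchanged. This proves (a).

For (b), let the edge $(z,z')$ lie on a simple cycle $C$. Suppose that (10) holds for the flow $\omega$ that equals $1$ on $(z,z')$ and vanishes on all other edges. Multiplying (10) by $\Phi(\zeta^x)$ and summing over $x$ gives

$$\sum_{\text{edges }(xy)}a_\zeta(x,y)\,[\Phi(\zeta^y)-\Phi(\zeta^x)]^2=a_\zeta(z,z')\,[\Phi(\zeta^z)-\Phi(\zeta^{z'})], \tag{14}$$

where terms with $a_\zeta=0$ are omitted. The right side vanishes if a spectator occupies $z$ or $z'$. So $\Phi$ is unchanged by any jump made while another particle sits on $z$ or $z'$.

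Choose $\zeta$ with $z$ and $z'$ empty and at least one particle on $C$. Start from $\zeta^z$. Keep the particle at $z$ in place and move the others along the path $C\setminus\{z\}$ until $z'$ is occupied. Then keep that particle in place and move the others along $C\setminus\{z'\}$ until the configuration is $\zeta^{z'}$.

This shows $\Phi(\zeta^z)=\Phi(\zeta^{z'})$, so every term on the left of (14) vanishes for this $\zeta$. Equation (10) at $x=z$ then reads $a_\zeta(z,z')=0$, a contradiction.

For (c), the current is the same on all edges, so it suffices to take $\omega(x,x+1)=1$. Equation (10) says that $a_\zeta(x,x+1)[1+\Phi(\zeta^{x+1})-\Phi(\zeta^x)]$ is independent of $x$. Its value is positive because the brackets sum to the length of the ring. This is (11). The choice $\Phi(\eta)=\epsilon\sum_x\binom{\eta(x)}2$ gives the example

$$a_\zeta(x,x+1)=\frac1{1+\epsilon\,[\zeta(x+1)-\zeta(x)]},\qquad 0<|\epsilon|<\frac1{N-1}.$$

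For (d), take an edge $e=(z,z')$ on a cycle, and solve $\operatorname{div}\nabla\psi=1_z-1_{z'}$. Put $k_\zeta=\epsilon\sum_x\zeta(x)\psi(x)$ with $\epsilon\ne0$ small. Set

$$a_\zeta(e)=1-\frac{k_\zeta}{1+k_\zeta\nabla\psi(e)},\qquad a_\zeta=1\ \text{ on all other edges}.$$

The branching fractions at $z$ depend on $\zeta$. Given $\omega$, choose $\Phi_1$ so that $\Theta=\omega+\nabla\Phi_1$ is a circulation. In terms of the particle positions, let

$$\Phi=\sum_i\Phi_1(x_i)+\epsilon\,\Theta(e)\sum_{i<l}\psi(x_i)\psi(x_l).$$

The bracket in (10) is then $\Theta+\Theta(e)k_\zeta\nabla\psi$, whose divergence is $\Theta(e)k_\zeta(1_z-1_{z'})$. Multiplication by $a_\zeta$ adds the flow $-\Theta(e)k_\zeta$ on $e$, which cancels that divergence. So (10) holds, and the proof is complete.

Parts (c) and (d) show that neither the dimension nor the finite range can be dropped from (a).

## VI. Diffusion limit

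In the continuum no restriction on the range is needed. Let $N\ge2$ particles diffuse on the unit torus $\mathbb T^d$ with backward generator

$$\mathcal L_G=\frac1\mu\sum_i e^{G(x_i)}\,\nabla_i\cdot\big(a_{\zeta_i}(x_i)\nabla_i\big).$$

Here $\zeta_i$ lists the positions other than $x_i$. The functions $\mu$ and $a$ are smooth and positive, and symmetric in all particles and in the spectators, respectively. The controls are the smooth functions $G$ in a uniform neighborhood of zero.

Ordinary Brownian particles with interaction energy $H$ correspond to $a=\mu=e^{-H}$. They move in the external potential $G$ with diffusivity $D=e^{G}$. So $De^{-G}$ is time-independent, which is the no-go condition of Refs. [4,5].

For a smooth vector field $\omega$, let $\langle\omega,J\rangle$ be the mean growth rate of $\sum_i\int\omega(x_i)\circ dx_i$. No pumping means that it vanishes for all $\omega$ and all protocols.

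**Theorem 6.** *For $d\ge2$ there is no pumping if and only if $a_\zeta(x)=\kappa_\zeta A(x)$. For ordinary Brownian particles this means $H=\sum_ih(x_i)$, so that the particles do not interact.*

We first repeat the proof of Theorem 1, with the drift

$$v_G=\frac1\mu\sum_ie^{G(x_i)}\,\nabla_i\cdot\big(a_{\zeta_i}(x_i)[\omega(x_i)+\nabla_i\Phi]\big).$$

That proof needs a smooth solution of the Poisson equation, and convergence to the stationary or periodic state uniformly in the initial distribution. Both are standard for uniformly elliptic diffusions on a torus. The solution $\Phi$ is unique up to a constant, and hence symmetric.

If $\langle\omega,J\rangle$ always vanishes, we find that $v_G$ has mean zero in every equilibrium $\mu\prod_ie^{-G'(x_i)}$. By polarization, these products span a dense subspace of the symmetric continuous functions, so $v_G\equiv0$. At distinct positions the factors $e^{G(x_i)}$ vary independently. By continuity,

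$$\nabla_x\cdot\big(a_\zeta(x)\,[\omega(x)+\nabla_x\Phi(x,\zeta)]\big)=0\qquad\text{for all }x,\zeta. \tag{15}$$

Conversely, (15) implies $\langle\omega,J\rangle=0$. When $a_\zeta=\kappa_\zeta A$, it is solved by a sum of one-particle functions.

Now assume no pumping. Fix all spectators but one, call its position $y$, and write $\Phi(x,y)$ and $b(x,y)=\ln a_\zeta(x)$. Differentiate (15) repeatedly in $y$. The energy estimate and induction give, for each multi-index $\beta$ and uniformly in $y$,

$$\|\nabla_x\partial_y^\beta\Phi\|_{L^2(dx)}\le C_\beta\|\omega\|_{L^2}.$$

Since $\Phi(x,y)=\Phi(y,x)$, it follows that

$$\|\partial_x^\beta\nabla_y\Phi\|_{L^2(dx\,dy)}\le C_\beta\|\omega\|_{L^2}. \tag{16}$$

Let $x^1,x^2$ be two of the coordinates, and take $\omega_n=\mathbf e_1\cos(2\pi nx^2)$, with solution $\Phi_n$. This field has zero divergence. Testing (15) with $\Phi_n$, normalized for each $y$ to have mean zero in $x$, gives

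$$\int a\,|\nabla_x\Phi_n|^2\,dx=\int\frac{\partial a}{\partial x^1}\cos(2\pi nx^2)\,\Phi_n\,dx.$$

An integration by parts in $x^2$ and the Poincaré inequality yield $\|\nabla_x\Phi_n\|_{L^2(dx)}=O(1/n)$, uniformly in $y$.

Return to the symmetric $\Phi_n$, which has the same $x$-gradient. Divide (15) by $a$ and apply a derivative $\partial_y$ in any coordinate of $y$:

$$\partial_y\nabla_xb\cdot(\omega_n+\nabla_x\Phi_n)=-(\Delta_x+\nabla_xb\cdot\nabla_x)\,\partial_y\Phi_n.$$

Multiply by $m\cos(2\pi nx^2)$, where $m=\partial_y\,\partial b/\partial x^1$, and integrate over $x$ and $y$. The left side tends to $\frac12\iint m^2$. The right side is $O(1/n)$, by (16) and one integration by parts in $x^2$. Hence $m=0$.

The coordinates and the spectator were arbitrary, so $\nabla_x\ln a_\zeta(x)$ is independent of $\zeta$. That is the claimed factorization. For $a=e^{-H}$ it says that $\nabla_i\nabla_lH=0$ for $i\ne l$, which completes the proof.

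One dimension is again exceptional. For $H=h(x_1+\dots+x_N)$ and $\omega=1$, equation (15) is solved by $\Phi=\varphi(x_1+\dots+x_N)$ with $1+\varphi'=e^h/\int e^h$. These interacting particles never pump.

Translation-invariant interactions, on the other hand, allow net transport in every dimension. For such an $H$ and a constant field $\omega$, the drift $v_0$ already vanishes with $\Phi=0$. Equation (15) then reduces to $\omega\cdot\nabla_iH=0$. Unless $H$ is constant, some protocol therefore gives the particles a nonzero mean velocity.

## VII. Nonequilibrium generalization

We return to the network of Section II, and let $w_0$ carry a nonzero steady current. It was shown in Ref. [5] that modulating the escape rates only multiplies this current by a constant. In our terms, $\dim\mathcal P=1$. Theorem 1 does not assume detailed balance, and it gives the converse.

**Theorem 7.** *Suppose that $S=\mathbb R^{\mathcal X}$, and that deleting any one vertex leaves a connected network on which $w_0$ violates detailed balance. Then every protocol produces a multiple of the steady current of $w_0$ if and only if $w_\alpha(x,y)=\lambda_\alpha(x)w_0(x,y)$ for all $\alpha$.*

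The map $j_0$ is injective, because its kernel lies in $\mathbb R\pi_0$ and $j_0\pi_0\neq0$. By (4), $\dim\mathcal P=1$ is therefore equivalent to $\mathcal I=j_0\mathbb R^{\mathcal X}$. This clearly holds for rates of the stated form.

Conversely, it implies that $j_\alpha1_x=j_0\rho$ for some $\rho$. Then $j_0\rho$ vanishes on the network with $x$ deleted. On that connected network, $\rho$ is either zero or of one strict sign. The second case would give detailed balance. So $\rho$ is a multiple of $1_x$, which is the claim.

The hypothesis on $S$ holds when the escape rates can be varied independently. Some hypothesis on the network is needed, since on a ring all circulations are proportional.

## VIII. Conclusion

A set of controls cannot pump a current exactly when that current is a total time derivative on the reachable distributions. For one particle with freely controlled wells, or with feedback, this reduces to the known requirement of fixed barriers within each block. Restricted controls admit further no-go classes, which we have listed in full for complete graphs.

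For many particles, a single function must remove the drift of each particle separately. On a ring any sufficiently small function will do, and it determines a non-pumping interaction. In higher dimensions the requirement forces the branching fractions to be independent of the spectators, for finite-range lattice gases and for smooth diffusions. These two rigidity results concern the full pattern of time-averaged currents, vortices included. Equations (10) and (15) also decide whether net transport around the torus is possible, but we have not classified all interactions that forbid it.

## References

1. D. A. Leigh, J. K. Y. Wong, F. Dehez and F. Zerbetto, Nature **424**, 174 (2003).
2. S. Rahav, J. Horowitz and C. Jarzynski, Phys. Rev. Lett. **101**, 140602 (2008).
3. V. Y. Chernyak and N. A. Sinitsyn, Phys. Rev. Lett. **101**, 160601 (2008).
4. J. M. Horowitz and C. Jarzynski, *Exact formula for currents in strongly pumped diffusive systems*, arXiv:0909.0424.
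5. C. Maes, K. Netočný and S. R. Thomas, *General no-go condition for stochastic pumping*, arXiv:1002.3811.
6. D. Mandal and C. Jarzynski, J. Stat. Mech. P10006 (2011).
7. T. Aslyamov and M. Esposito, *Dynamical fluctuation-response relations*, arXiv:2604.24626.
8. N. H. Martirosyan, *No-pumping theorem for non-Arrhenius rates*, arXiv:1703.00675.
9. S. Asban and S. Rahav, Phys. Rev. Lett. **112**, 050601 (2014).
10. D. Mandal, EPL **108**, 50001 (2014).
11. K. Jain, R. Marathe, A. Chaudhuri and A. Dhar, *Driving particle current through narrow channels using classical pump*, arXiv:cond-mat/0703335.
12. S. Rahav, *The validity of the no-pumping theorem in systems with finite-range interactions between particles*, arXiv:1702.00149.
13. A. N. Livšic, Math. USSR Izv. **6**, 1278 (1972).
14. A. Y. Ng, D. Harada and S. Russell, *Policy invariance under reward transformations*, Proc. ICML (1999).
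15. P. D'Alessandro, A. Isidori and A. Ruberti, SIAM J. Control **12**, 517 (1974).
16. E. B. Curtis and J. A. Morrow, SIAM J. Appl. Math. **50**, 918 (1990); M. Deng and B. Jin, *On the uniqueness of the discrete Calderón problem on multi-dimensional lattices*, arXiv:2509.18203.
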